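\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ba}{{\mathbf a}}
\newcommand{\Bx}{{\mathbf x}}
\newcommand{\By}{{\mathbf y}}

\begin{document}

\title{A Direct Approach to Extending Means to Higher Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lawson and Lim that a
nonexpansive, coordinatewise contractive mean on a complete metric
space extends to every higher order, and of its principal
application, the extension of the operator logarithmic mean. The
first proof needs no convexity theory. The second needs no iterated
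means: contraction for the Thompson metric is read off from the
scalar inequality $0<tf'(t)<f(t)$ for the representing function.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-mean on a set $X$ assigns a point of $X$ to each $k$-tuple, in
such a way that a constant tuple goes to its common entry. For
positive operators and $k=2$, a large supply of means comes from the
theory of Kubo and Ando \cite{KA}. One way to gain a variable, used
by Horwitz \cite{Ho} for numbers and by Ando, Li, and Mathias
\cite{ALM} for the matrix geometric mean, is to replace each entry of
a $(k+1)$-tuple by the mean of the others, and to repeat. Petz and
Temesi \cite{PT} asked whether this process converges for the
logarithmic mean. Lawson and Lim proved that it converges, in every
order, for a nonexpansive, coordinatewise contractive mean on a
complete metric space \cite[Theorem 3.14]{LL}. From this they
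obtained an affirmative answer for Hilbert space operators
\cite[Corollary 11.4]{LL}.

Their proof of the metric theorem passes through closed convex hulls,
a uniform notion of local convexity, and Cantor's intersection
theorem. To reach the logarithmic mean they estimate the arithmetic
mean on order intervals, invoke the metric convexity of the geometric
mean, show that contraction survives a skewed iteration of two means,
and identify the limit by an operator form of Carlson's algorithm
\cite{Ca}. P\'alfia later proved convergence for all symmetric matrix
means \cite{P1}. Working from the representation of a mean as an
integral of weighted harmonic means, he also established the
contraction property for all nontrivial operator means, so that the
Lawson--Lim theorem applies to them \cite[Theorem 4.9]{P2}. Another
method, due to Uchiyama and generalized by Hoshina and Wada (see
\cite{HW}), compares the iterates with their arithmetic mean. It
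allows noninvertible operators and gives limits in the weak or strong
operator topology.

The aim of this note is to prove both results of Lawson and Lim, as
they state them, with much less apparatus. In the metric theorem we
keep their two uses of coordinatewise contraction
\cite[Lemma 3.8, Proposition 3.13]{LL}, and replace all of the
convexity theory by the fact that an orbit of a nonexpansive map
never moves away from a fixed point. This device, Fej\'er
monotonicity, is standard in fixed point theory; see \cite{PW, SD}.
The larger saving is in the application, where one use of the scalar
mean value theorem replaces all four of the steps listed above. The
idea of bounding a monotone map by its behavior under scaling goes
back to Thompson \cite{Th}. The closest argument we know is that of
Hiai, Seo, and Wada \cite[Lemmas 2.2, 2.3]{HSW}, who use scaling to
show that operator means are nonexpansive and strictly decrease
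distances in one variable. Those lemmas do not give the uniform
constant that the extension theorem requires.

Section 2 collects the definitions, and Section 3 proves the metric
theorem. Section 4 treats operator means, the logarithmic mean among
them. In Section 5, on which nothing earlier depends, we show that
the lemma of Section 3 also yields the extension results of \cite{LL}
for iterated means.

\section{Means and their extensions}

Let $(X,d)$ be a metric space. We give $X^m$ the metric
$d(\Bx,\By)=\max_i d(x_i,y_i)$ and write
$\Delta(\Bx)=\max_{i,j}d(x_i,x_j)$. The constant tuples form the
\emph{diagonal} of $X^m$. A map is \emph{nonexpansive} if it is
$1$-Lipschitz. The following terminology is that of \cite{LL}.

\begin{definition}
A map $\mu:X^k\to X$ is a \emph{$k$-mean} if $\mu(x,\ldots,x)=x$ for
every $x$. Given $0<\rho<1$, it is \emph{coordinatewise
$\rho$-contractive} if
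\[
d(\mu(\Bx),\mu(\By))\leq\rho\,d(x_j,y_j)
\]
whenever $\Bx$ and $\By$ agree outside a single coordinate $j$.
\end{definition}

\begin{definition}
Let $\pi_{\ne i}\Bx$ be the tuple $\Bx$ with its $i$th entry deleted.
The \emph{barycentric operator} of a $k$-mean $\mu$ is the self-map
of $X^{k+1}$ given by
\[
\beta(\Bx)=\bigl(\mu(\pi_{\ne1}\Bx),\ldots,\mu(\pi_{\ne k+1}\Bx)\bigr).
\]
A $(k+1)$-mean $\tilde\mu$ \emph{$\beta$-extends} $\mu$ if, for every
$\Bx$, each entry of $\beta^p(\Bx)$ tends to $\tilde\mu(\Bx)$ as
$p\to\infty$.
\end{definition}

Since limits are unique, a mean has at most one $\beta$-extension.

\section{Convergence to the diagonal}

We first show that, for a nonexpansive map fixing the diagonal, an
orbit that approaches the diagonal must converge.

\begin{lemma}\label{L:diag}
Let $X$ be complete, and let $T:X^m\to X^m$ be a nonexpansive map
that fixes each point of the diagonal. Suppose that
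$\Delta(T^p\Bx)\to0$ for every $\Bx$. Then the entries of $T^p\Bx$
have a common limit $\eta(\Bx)$, and $\eta$ is a nonexpansive
$m$-mean with $\eta\circ T=\eta$.
\end{lemma}

\begin{proof}
Let $a$ be any entry of $T^p\Bx$ and put $\Ba=(a,\ldots,a)$. For
$q\geq0$ the map $T^q$ is nonexpansive and fixes $\Ba$, so
\begin{equation}\label{E:cauchy}
d(T^{p+q}\Bx,\Ba)\leq d(T^p\Bx,\Ba)\leq\Delta(T^p\Bx).
\end{equation}
Thus every entry of $T^{p+q}\Bx$ is within $\Delta(T^p\Bx)$ of every
entry of $T^p\Bx$. The $m$ sequences of entries are therefore Cauchy
and have the same limit $\eta(\Bx)$. As the pointwise limit of the
nonexpansive means $\Bx\mapsto(T^p\Bx)_1$, the map $\eta$ is a
nonexpansive mean. Shifting $p$ by one gives $\eta\circ T=\eta$.
\end{proof}

The main theorem, \cite[Theorem 3.14]{LL}, follows on taking
$T=\beta$.

\begin{theorem}\label{T:main}
Let $k\geq2$ and $0<\rho<1$, and let $\mu$ be a nonexpansive,
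coordinatewise $\rho$-contractive $k$-mean on a complete metric space
$X$. There is exactly one sequence of continuous means
$\mu_n:X^n\to X$, $n\geq k$, such that $\mu_k=\mu$ and $\mu_{n+1}$
$\beta$-extends $\mu_n$ for every $n$. All of these means are
nonexpansive and coordinatewise $\rho$-contractive.
\end{theorem}

\begin{proof}
Since $\mu$ is a nonexpansive mean, $\beta$ is nonexpansive and fixes
each point of the diagonal. Put
$\ell(\Bx)=\sum_{i=1}^k d(x_i,x_{i+1})$, so that $\Delta\leq\ell$.
The tuples $\pi_{\ne i}\Bx$ and $\pi_{\ne i+1}\Bx$ agree outside the
$i$th place, where their entries are $x_{i+1}$ and $x_i$. Hence
$\ell(\beta\Bx)\leq\rho\,\ell(\Bx)$, and
\[
\Delta(\beta^p\Bx)\leq\rho^p\ell(\Bx)\longrightarrow0.
\]
By Lemma \ref{L:diag}, $\mu$ has a nonexpansive, hence continuous,
$\beta$-extension $\tilde\mu$, and $\tilde\mu\circ\beta=\tilde\mu$.

Suppose that $\Bx,\By\in X^{k+1}$ agree outside coordinate $j$. Then
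$\pi_{\ne i}\Bx$ and $\pi_{\ne i}\By$ can differ only in the place
occupied by $x_j$ and $y_j$, so
\[
d(\tilde\mu(\Bx),\tilde\mu(\By))
=d(\tilde\mu(\beta\Bx),\tilde\mu(\beta\By))
\leq d(\beta\Bx,\beta\By)\leq\rho\,d(x_j,y_j).
\]
Thus $\mu_{k+1}=\tilde\mu$ satisfies the same hypotheses as $\mu$,
and induction produces the whole sequence. It is unique because
$\beta$-extensions are.
\end{proof}

\begin{remark}
Letting $q\to\infty$ in \eqref{E:cauchy} gives an error bound: each
entry of $\beta^p\Bx$ is within $\rho^p\ell(\Bx)$ of
$\tilde\mu(\Bx)$. Also, as in \cite[Proposition 2.4]{LL},
$\tilde\mu$ is the only continuous $(k+1)$-mean $\nu$ with
$\nu\circ\beta=\nu$, since such a mean satisfies
$\nu(\Bx)=\nu(\beta^p\Bx)\to\tilde\mu(\Bx)$.
\end{remark}

\section{Means of positive operators}

Let $\Omega$ be the set of bounded, positive, invertible operators on
a Hilbert space, with the usual order. The \emph{Thompson metric} is
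\[
d(A,B)=\min\{u\geq0: A\leq e^uB \text{ and } B\leq e^uA\}.
\]
It is complete and induces the norm topology on $\Omega$ \cite{Th}.
For $c\geq1$ the order interval
$\Gamma_c=\{A: c^{-1}I\leq A\leq cI\}$ is the closed ball of radius
$\log c$ about $I$. In particular $\Gamma_c$ is complete, and every
finite subset of $\Omega$ lies in some $\Gamma_c$.

An \emph{operator mean} is a $2$-mean on $\Omega$ of the form
\begin{equation}\label{E:KA}
\sigma(A,B)=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2},
\end{equation}
where the \emph{representing function} $f:(0,\infty)\to(0,\infty)$ is
operator monotone and $f(1)=1$. From \cite{KA} we need only that
$\sigma$ is \emph{monotone}: if $A\leq A'$ and $B\leq B'$, then
$\sigma(A,B)\leq\sigma(A',B')$. Any monotone mean restricts to a mean
on each $\Gamma_c$.

Monotonicity reduces the comparison of two values of $\sigma$ to that
of $\sigma(e^uA,e^vB)$ with $\sigma(A,B)$. By \eqref{E:KA} the latter
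involves functions of a single operator, and so is a scalar question.

\begin{proposition}\label{P:scalar}
Let $\sigma$ be an operator mean whose representing function is
continuously differentiable and satisfies
\begin{equation}\label{E:strict}
0<tf'(t)<f(t)\qquad(t>0).
\end{equation}
Put $\theta(t)=tf'(t)/f(t)$, and let $\rho_c$ be the maximum of
$\max\{\theta,1-\theta\}$ on $[c^{-4},c^4]$. Then $\rho_c<1$, and
$\sigma$ is nonexpansive and coordinatewise $\rho_c$-contractive on
$\Gamma_c$.
\end{proposition}

\begin{proof}
The function $\theta$ is continuous with values in $(0,1)$, so
$\rho_c<1$. Given $A,B,A',B'\in\Gamma_c$, put $u=d(A,A')$,
$v=d(B,B')$, and
\[
w=\rho_c\max\{u,v\}+(1-\rho_c)\min\{u,v\}.
\]
Both assertions will follow from
$d(\sigma(A,B),\sigma(A',B'))\leq w$.

We have $|v-u|\leq2\log c$, and the spectrum of
$C=A^{-1/2}BA^{-1/2}$ lies in $[c^{-2},c^2]$. Fix $t$ in that
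interval. The derivative of $s\mapsto\log f(e^st)$ is
$\theta(e^st)$, so the mean value theorem between $0$ and $v-u$
provides $\alpha\in[1-\rho_c,\rho_c]$ with
\[
e^uf(e^{v-u}t)=e^{(1-\alpha)u+\alpha v}f(t)\leq e^wf(t).
\]
By monotonicity and the functional calculus for $C$,
\[
\sigma(A',B')\leq\sigma(e^uA,e^vB)
=A^{1/2}\,e^uf(e^{v-u}C)\,A^{1/2}\leq e^w\sigma(A,B).
\]
Exchanging the two pairs gives $\sigma(A,B)\leq e^w\sigma(A',B')$.
\end{proof}

\begin{theorem}\label{T:operator}
Let $\sigma$ be as in Proposition \ref{P:scalar}. There is a unique
sequence of means $\sigma_n:\Omega^n\to\Omega$, $n\geq2$, such that
$\sigma_2=\sigma$ and $\sigma_{n+1}$ $\beta$-extends $\sigma_n$. Each
$\sigma_n$ is nonexpansive on $\Omega$ and coordinatewise
$\rho_c$-contractive on $\Gamma_c$.
\end{theorem}

\begin{proof}
Theorem \ref{T:main} gives such a sequence on each $\Gamma_c$. If
$c<c'$, then by induction on $n$ the $n$-means for $\Gamma_c$ and
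$\Gamma_{c'}$ agree on $\Gamma_c^n$, being limits of the same
iterates. They therefore define means $\sigma_n$ on $\Omega$, each
$\beta$-extending the one before. These are nonexpansive because the
entries of any two tuples lie in a common $\Gamma_c$.
\end{proof}

The \emph{logarithmic mean} is the operator mean with representing
function
\[
f(t)=\frac{t-1}{\log t}=\int_0^1t^s\,ds,
\]
an average of the operator monotone functions $t^s$, $0\leq s\leq1$.
We now obtain the solution of the Petz--Temesi problem given in
\cite[Corollary 11.4]{LL}.

\begin{corollary}\label{C:log}
The logarithmic mean is nonexpansive and coordinatewise
$\rho_c$-contractive on each $\Gamma_c$, with $\rho_c<1$, and it has
successive $\beta$-extensions of all orders on $\Omega$. In every
order the iterates converge in the Thompson metric, and hence in
norm.
\end{corollary}

\begin{proof}
The quantity $tf'(t)=\int_0^1s\,t^s\,ds$ is continuous in $t$ and
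lies strictly between $0$ and $f(t)$.
\end{proof}

\begin{remark}
The same proof recovers P\'alfia's extension \cite{P2} to every
operator mean other than the two projections. By L\"owner's theorem,
in the form \cite[Theorem 4.9]{Ha}, a representing function can be
written as $f(t)=\int h_s(t)\,dm(s)$, where $m$ is a probability
measure on $[0,1]$ and $h_s(t)=t/((1-s)t+s)$. Hence $f$ is
continuously differentiable, and
\[
tf'(t)=\int\frac{s}{(1-s)t+s}\,h_s(t)\,dm(s).
\]
The fraction lies in $[0,1]$, and it equals $0$ only at $s=0$ and $1$
only at $s=1$. So \eqref{E:strict} holds unless $m$ is the point mass
at $0$ or at $1$, that is, unless $f\equiv1$ or $f(t)\equiv t$.
\end{remark}

\section{Iterated compositions}

Although iterated means were not needed above, they are the subject
of \cite[Proposition 6.4, Theorem 11.1]{LL}. We close by deriving
those results from Lemma \ref{L:diag}.

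\begin{definition}
For $2$-means $\lambda$ and $\nu$ on $X$, put
\[
S(x,y)=\bigl(\lambda(x,y),\nu(x,y)\bigr),\qquad
S'(x,y)=\bigl(\lambda(x,\nu(x,y)),\nu(x,y)\bigr).
\]
The common limit of the two entries of $T^p(S(x,y))$, when it exists,
is called the \emph{iterated composition} of $\lambda$ and $\nu$ if
$T=S$, and their \emph{skewed iterated composition} if $T=S'$.
\end{definition}

\begin{proposition}\label{P:iter}
Let $X$ be complete, let $\lambda$ be coordinatewise
$\frac12$-contractive, and let $\nu$ be nonexpansive and
coordinatewise $\rho$-contractive. Then both compositions exist and
are nonexpansive, coordinatewise $\rho$-contractive means. Hence they
$\beta$-extend to all orders.
\end{proposition}

\begin{proof}
We may assume that $X$ has two distinct points $x,y$. Passing from
$\nu(x,x)$ to $\nu(y,y)$ one variable at a time then shows that
$\rho\geq\frac12$. Changing one variable at a time also shows that
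$\lambda$ is nonexpansive. So $S$ and $S'$ are nonexpansive, and they
fix each point of the diagonal.

For any $x,y$, the point $z=\lambda(x,y)$ is within $\frac12d(x,y)$
of both $x=\lambda(x,x)$ and $y=\lambda(y,y)$. Consequently
\begin{align*}
\Delta(S(x,y))&=d(\nu(z,z),\nu(x,y))\leq\tfrac12d(x,y),\\
\Delta(S'(x,y))&\leq\tfrac12d(x,\nu(x,y))\leq\tfrac12d(x,y).
\end{align*}
By Lemma \ref{L:diag}, each composition exists and has the form
$\eta\circ S$ with $\eta$ a nonexpansive mean. Moving one variable a
distance $\delta$ moves $S(x,y)$, and hence $\eta(S(x,y))$, by at
most $\rho\delta$. Theorem \ref{T:main} now applies.
\end{proof}

\begin{corollary}
Let $\lambda$ be the geometric mean on $\Omega$, the operator mean
with $f(t)=\sqrt t$. Let $\nu$ be a monotone $2$-mean on $\Omega$
that is nonexpansive and coordinatewise $r_c$-contractive on
$\Gamma_c$, with $0<r_c<1$, for each positive integer $c$. Then both
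compositions of $\lambda$ and $\nu$ exist, are nonexpansive and
coordinatewise $r_c$-contractive on $\Gamma_c$, and $\beta$-extend to
all orders on $\Omega$.
\end{corollary}

\begin{proof}
For $\lambda$ we have $\theta\equiv\frac12$, so $\lambda$ is
coordinatewise $\frac12$-contractive by Proposition \ref{P:scalar}.
Apply Proposition \ref{P:iter} on each $\Gamma_c$, and pass to the
union as in Theorem \ref{T:operator}.
\end{proof}

The representing functions $(1+t)/2$ and $2t/(1+t)$ satisfy
\eqref{E:strict}, so $\nu$ may be the arithmetic or the harmonic
mean. This gives the extensions of the arithmetic-geometric and
harmonic-geometric means found in \cite[Corollary 11.3]{LL}.

\end{document}
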